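\documentclass[10pt,a4paper]{amsart}
\usepackage[margin=2.3cm]{geometry}
\usepackage{amsmath,amssymb,esint,enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{defi}[theo]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\M}{\mathbb M}
\newcommand{\F}{\mathbb F}
\newcommand{\cA}{\mathcal A}
\newcommand{\cM}{\mathcal M}
\newcommand{\sA}{\mathsf A}
\newcommand{\nn}{\mathbf n}
\newcommand{\bmo}{\mathrm{BMO}}
\newcommand{\dx}{\,dx}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}

\title[Elliptic systems with measure data and matrix-valued weight]{Sharp Global Gradient Estimates for Quasilinear Elliptic Systems with Measure Data and Matrix-Valued Weight}
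\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove Calder\'on-Zygmund estimates for the $p$-Laplace system with a degenerate matrix weight $\M$ and a finite vector measure $\mu$, for every $1<p<\infty$. The weighted gradient of a SOLA is controlled by $\cM_1(\mu)^{\frac1{p-1}}$ in $L^q(w)$ for all $0<q<\infty$ and $w\in A_\infty$, both locally and up to the boundary of a Reifenberg flat domain. It suffices that the log-BMO seminorm of $\M$ and the flatness of the domain are at most $\kappa/(1+q[w]_{A_\infty})$. An example shows that the order of this threshold is optimal.
\end{abstract}

\maketitle

\section{Introduction}

We consider the Dirichlet problem
\begin{equation}\label{main}
\left\{\begin{aligned}
-\dv\big(|Du\,\M(x)|^{p-2}Du\,\M^2(x)\big)&=\mu&&\text{in }\Omega,\\
u&=0&&\text{on }\partial\Omega,
\end{aligned}\right.
\end{equation}
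for maps $u:\Omega\to\R^N$. Here $\Omega\subset\R^n$ is a bounded domain, $n\ge2$, $N\ge1$ and $1<p<\infty$. The datum $\mu$ is a finite $\R^N$-valued Radon measure on $\Omega$, regarded as a measure on $\R^n$, and $Du$ is an $N\times n$ matrix, measured in the Frobenius norm. The weight $\M:\R^n\to\R^{n\times n}$ is symmetric and positive definite, and its spectral norm satisfies
\begin{equation}\label{cond}
|\M(x)|\,|\M^{-1}(x)|\le\Lambda\qquad\text{for a.e. }x.
\end{equation}
We write $\omega=|\M|$ and $p'=\frac p{p-1}$.

Gradient estimates for measure data problems are expressed through the fractional maximal function
$$\cM_1(\mu)(x)=\sup_{r>0}\frac{r\,|\mu|(B_r(x))}{|B_r(x)|},$$
following Mingione \cite{M07,M10}. For scalar equations without degenerate weights, Phuc \cite{P14} bounded $Du$ by $\cM_1(\mu)^{\frac1{p-1}}$ in $L^q(w)$, $w\in A_\infty$, on Reifenberg flat domains when $p>2-\frac1n$. Nguyen and Phuc \cite{NP19,NP23} reached the remaining values $p>1$. These papers allow general nonlinearities, but they do not quantify the smallness required of the coefficients and of the boundary. For scalar autonomous equations, De Filippis, Kuusi and Mingione \cite{DKM} have recently obtained second order estimates for all $p>1$.

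Less is known for systems. Existence goes back to Dolzmann, Hungerb\"uhler and M\"uller \cite{DHM}. Kuusi and Mingione \cite{KM18} proved interior potential estimates for the $p$-Laplace system with $p>2-\frac1n$; see \cite{CKW} for superquadratic Orlicz growth. For $p\le2-\frac1n$, Do, Truong and Trong \cite{DTT} obtained weighted estimates on $\R^n$ for data in certain spaces $L^\beta$ with $\beta>1$, which excludes measures.

For degenerate matrix weights, Balci, Diening, Giova and Passarelli di Napoli \cite{BDGP} introduced the quantity
$$[\log\M]_{\bmo_{R_0}}=\sup_{y\in\R^n,\ 0<r\le R_0}\fint_{B_r(y)}\big|\log\M-\langle\log\M\rangle_{B_r(y)}\big|\dx .$$
They proved interior $L^q$ estimates for scalar equations with data in divergence form when this quantity is at most $\kappa/q$. Balci, Byun, Diening and Lee \cite{BBDL} extended the estimates up to the boundary of domains with Lipschitz constant at most $\kappa/q$. The closest result to ours is due to Byun, Li and Youn \cite{BLY}. They treat \eqref{main} with
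$$N=1,\qquad 2-\tfrac1n<p\le n,\qquad 1<q<\infty,$$
and prove an interior $L^q$ estimate for $|\M|^{\frac1{p-1}}\M Du$ when $[\log\M]_{\bmo_{R_0}}<\kappa/q$. By \eqref{cond}, the size of this weighted gradient is comparable to $\omega^{p'}|Du|$.

In this paper we remove all three restrictions, include $A_\infty$ weights, and reach the boundary of Reifenberg flat domains, while keeping the linear dependence on $1/q$. For small $p$ the gradient of a solution need not be integrable. As in \cite{DHM,DKM}, we therefore understand $Du$ as the approximate gradient. Weak solutions and the space $W^{1,p}_{0,\omega}$ are defined in Section~\ref{s2}.

\begin{defi}\label{sola}
A measurable, a.e.\ approximately differentiable map $u:\Omega\to\R^N$ is a SOLA to \eqref{main} if there are weak solutions $u_j\in W^{1,p}_{0,\omega}(\Omega)$ with data $\mu_j\in L^1(\Omega;\R^N)$ such that $\mu_j\to\mu$ as distributions in $\Omega$,
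$$u_j\to u\ \text{ a.e.},\qquad\int_\Omega\omega^p|Du_j-Du|^{p-1}\dx\to0,$$
and
\begin{equation}\label{limsup}
\limsup_{j\to\infty}|\mu_j|(\Gamma)\le|\mu|(\Gamma)\qquad\text{for every compact }\Gamma\subset\R^n.
\end{equation}
\end{defi}

Every SOLA solves the system in the sense of distributions. Our first result provides such solutions.

\begin{theo}\label{exist}
There is $\kappa_0=\kappa_0(n,N,p,\Lambda)>0$ such that \eqref{main} has a SOLA whenever $[\log\M]_{\bmo_{R_0}}\le\kappa_0$ for some $R_0>0$.
\end{theo}

For a weight $w$ on $\R^n$ we use the Fujii-Wilson characteristic
$$[w]_{A_\infty}=\sup_Q\frac1{w(Q)}\int_QM(w\chi_Q)\dx\ \ge1,$$
where $Q$ runs over cubes and $M$ is the maximal operator over cubes. The interior estimate reads as follows.

\begin{theo}\label{local}
There is $\kappa=\kappa(n,N,p,\Lambda)>0$ with the following property. Let $0<q<\infty$ and $w\in A_\infty$, and assume that
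\begin{equation}\label{small}
[\log\M]_{\bmo_{R_0}}\le\delta,\qquad\text{where}\quad0<\delta\le\frac{\kappa}{1+q[w]_{A_\infty}}.
\end{equation}
Then for every SOLA $u$, every $\sigma>0$ and every ball $B_{2R}\Subset\Omega$ with $2R\le R_0$,
\begin{equation}\label{locest}
\frac1{w(B_R)}\int_{B_R}(\omega^{p'}|Du|)^qw\dx\le c\left(\fint_{B_{2R}}(\omega^{p'}|Du|)^\sigma dx\right)^{\frac q\sigma}+\frac c{w(B_{2R})}\int_{B_{2R}}\cM_1(\mu)^{\frac q{p-1}}w\dx,
\end{equation}
where $c=c(n,N,p,\Lambda,q,\sigma,[w]_{A_\infty})$.
\end{theo}

The proof uses \eqref{limsup} only for $\Gamma\subset\Omega$, so it applies to every SOLA in the sense of \cite{BLY}. The choice $w=1$, $\sigma=1$ thus contains the main theorem of that paper.

Recall that $\Omega$ is \emph{$(\delta,R_0)$-Reifenberg flat} if for every ball $B=B_r(z)$ with $z\in\partial\Omega$ and $r\le R_0$ there is a unit vector $\nn_B$ such that
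\begin{equation}\label{reif}
B\cap\{(x-z)\cdot\nn_B>\delta r\}\subset B\cap\Omega\subset\{(x-z)\cdot\nn_B>-\delta r\}.
\end{equation}
Such a boundary can be fractal. For $0<\tau\le\infty$, let $\|f\|_{L^{q,\tau}(U;w)}$ be the $L^\tau((0,\infty),d\lambda/\lambda)$ quasi-norm of $\lambda\,w(U\cap\{|f|>\lambda\})^{1/q}$. The case $\tau=q$ gives the weighted Lebesgue space. Our main result is the following.

\begin{theo}\label{global}
There is $\kappa=\kappa(n,N,p,\Lambda)>0$ with the following property. Let $0<q<\infty$, $0<\tau\le\infty$ and $w\in A_\infty$. If \eqref{small} holds and $\Omega$ is $(\delta,R_0)$-Reifenberg flat, then every SOLA $u$ to \eqref{main} satisfies
\begin{equation}\label{globest}
\big\|\omega^{p'}Du\big\|_{L^{q,\tau}(\Omega;w)}\le c\,\big\|\cM_1(\mu)^{\frac1{p-1}}\big\|_{L^{q,\tau}(\Omega;w)},
\end{equation}
where $c=c(n,N,p,\Lambda,q,\tau,[w]_{A_\infty},\diam\Omega/R_0)$.
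\end{theo}

For instance, the weak type bound for $\cM_1$ gives $\omega^{p'}Du\in L^{\frac{n(p-1)}{n-1},\infty}(\Omega)$ for every finite measure. To our knowledge, Theorems~\ref{local} and~\ref{global} are new even for $\M=I$ when $N>1$ and $p\le2-\frac1n$. The linear dependence on the Reifenberg flatness and on $[w]_{A_\infty}$ appears to be new also for $N=1$. We do not treat the general scalar nonlinearities of \cite{P14,NP23}, since our proofs use the structure of \eqref{main}.

The threshold in \eqref{small} has the right order in $q$ and $[w]_{A_\infty}$ simultaneously, for all $n$, $N$ and $p$.

\begin{theo}\label{sharp}
There is $c_0=c_0(n,p)$ such that the following holds whenever $q>0$, $a\ge1$ and $qa\ge c_0$. There exist a smooth bounded domain $\Omega\ni0$, a matrix weight $\M$ with $\Lambda=2$, a weight $w$, a measure $\mu$ and a SOLA $u$ to \eqref{main} such that
$$\sup_{R_0>0}[\log\M]_{\bmo_{R_0}}\le\frac{c_0}{qa},\qquad[w]_{A_\infty}\le c_0a,\qquad\cM_1(\mu)\in L^\infty(\R^n),$$
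but $(\omega^{p'}|Du|)^qw$ is not integrable near the origin. If $a=1$, then $w=1$.
\end{theo}

The proofs have three ingredients. The first is a quantitative comparison estimate for systems, valid for every $p>1$. It rests on the vectorial truncations used in \cite{DHM,KM18} and on a De Giorgi type iteration. We show that the energy of $u$ is small at large heights, and then compare a bounded truncation of $u$ with a homogeneous solution.

The second is the higher integrability of homogeneous solutions with an exponent of order $1/\delta$. For $N=1$ this is contained in \cite{BDGP}. We use a frozen coefficient comparison as they do, but conclude with the Gurov-Reshetnyak lemma \cite{GR,B85} instead of the Fefferman-Stein inequality.

The third is a bi-Lipschitz reflection across $\partial\Omega$, adapted to $\M$ at every scale. It turns \eqref{main} into an interior problem of the same form, with log-BMO seminorm $O(\delta)$. This replaces the half-space approximation customary on Reifenberg domains \cite{BW}, and it preserves the linear dependence. Bi-Lipschitz reflections across rough curves go back to Ahlfors \cite{A63}. Gluing nearly compatible affine maps is a known device in extension theory \cite{TV,AS}, and reflection across a flat boundary is used in \cite{BBDL}.

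Section~\ref{s2} contains the preliminaries, and Theorem~\ref{exist} is proved in Section~\ref{s3}. Section~\ref{s4} gives the reverse H\"older and comparison estimates, and Section~\ref{s5} constructs the reflection. Theorems~\ref{local} and~\ref{global} are proved in Section~\ref{s6}, and Theorem~\ref{sharp} in Section~\ref{s7}.

\section{Preliminaries}\label{s2}

We call $n,N,p,\Lambda$ the \emph{data}. Constants $c$ depend only on the data unless stated otherwise. Saying that $\delta$ is \emph{small} means that it lies below a positive constant depending only on the data. We write $\langle f\rangle_B$ for the mean of $f$ over $B$, and $[f]_{\bmo(B)}$ for the supremum of its mean oscillations over the balls contained in $B$. We set
$$\M_B=\exp\langle\log\M\rangle_B,\qquad\omega_B=\exp\langle\log\omega\rangle_B,\qquad d\nu=\omega^p\dx,\qquad\F_u=\omega^p|Du|^{p-1}.$$
The matrix $\M_B$ also satisfies \eqref{cond}, and $\omega^{p'}|Du|=\F_u^{1/(p-1)}$.

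Put $\cA(\xi)=\cA(x,\xi)=|\xi\M|^{p-2}\xi\M^2$. If $\Pi$ is a symmetric $N\times N$ matrix with $\Pi\ge\theta I$ and $\theta\ge0$, then
\begin{equation}\label{struct}
|\cA(\xi)|\le\omega^p|\xi|^{p-1},\qquad\cA(\xi):\Pi\xi\ge\theta\Lambda^{-p}\omega^p|\xi|^p.
\end{equation}
For $\sA(P)=|P|^{p-2}P$ and $V(P)=|P|^{\frac{p-2}2}P$ we have the standard relations
\begin{equation}\label{V}
(\sA(P)-\sA(H)):(P-H)\approx|V(P)-V(H)|^2\approx(|P|+|H|)^{p-2}|P-H|^2.
\end{equation}

The next consequence of the John-Nirenberg inequality is taken from \cite[Lemma~4, Propositions~5 and~6]{BDGP}, applied to $\M$ and $\M^{-1}$; see also \cite[Section~2]{BLY}.

\begin{lem}\label{JN}
There is $\gamma=\gamma(n,\Lambda)>0$ such that, if $t\ge1$ and $[\log\M]_{\bmo(B)}\le\delta\le\gamma/t$, then
$$\left(\fint_B(\omega/\omega_B)^{\pm t}dx\right)^{\frac1t}\le2,\qquad\left(\fint_B\big(|\M_B^{-1}\M-I|+|\M^{-1}\M_B-I|\big)^tdx\right)^{\frac1t}\le c\,t\delta.$$
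\end{lem}

The space $W^{1,p}_\omega(U)$ consists of the maps $u\in W^{1,1}(U)$ with $u,Du\in L^p(U,\nu)$, and $W^{1,p}_{0,\omega}(U)$ is the closure of $C_c^\infty(U)$ in it. For small $\delta$, Lemma~\ref{JN} shows that $\omega^p$ satisfies the $A_p$ condition locally, so mollification converges in these spaces. Given $\mu\in L^1(U;\R^N)$, we call $u\in W^{1,p}_\omega(U)$ a \emph{weak solution} in $U$ if
$$\int_U\cA(Du):D\varphi\dx=\int_U\mu\cdot\varphi\dx\qquad\text{for all }\varphi\in C_c^\infty(U;\R^N).$$
The identity extends to bounded $\varphi\in W^{1,p}_{0,\omega}(U)$, and to all $\varphi\in W^{1,p}_{0,\omega}(U)$ if $\mu=0$.

For $r,t_1,t_2>0$, the class of weak solutions is preserved by the scaling
\begin{equation}\label{scale}
(\M,u,\mu)\mapsto\big(t_1\M,\ t_2r^{-1}u,\ t_1^pt_2^{p-1}r\mu\big)(x_0+r\,\cdot).
\end{equation}
It multiplies $\fint_{B_r}\F_u\dx$ and $r^{1-n}|\mu|(B_r)$ by the same factor.

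Fix $1<p_0<p<p_1$ such that $W^{1,p_0}$ embeds in $L^{p_1}$ on balls, and let $\chi=\frac{p+p_1}{2p}>1$. Suppose that
\begin{equation}\label{mom}
\int_{B_4}(\omega^m+\omega^{-m})\dx\le C
\end{equation}
for a sufficiently large $m=m(n,p)$. The unweighted Sobolev inequality and two applications of H\"older's inequality then give
\begin{equation}\label{sob}
\|f\|_{L^{\chi p}(U,\nu)}\le c(C)\|Df\|_{L^p(U,\nu)}
\end{equation}
in each of the following situations:
\begin{enumerate}[(S1)]
\item $U=B_\rho$ with $1\le\rho\le4$, and $f\in W^{1,p}_\omega(U)$ vanishes on at least half of $B_1$;
\item $U\subset B_4$ is open and $f\in W^{1,p}_{0,\omega}(U)$.
\end{enumerate}

We use two truncations of $z\in\R^N$. For $0\le k<l$, let
$$\Theta_{k,l}(z)=\min\{(|z|-k)_+,\,l-k\}\frac z{|z|}.$$
Its differential is symmetric, satisfies $0\le D\Theta_{k,l}\le I$, and is at least $\frac12I$ where $2k<|z|<l$. We also put $S_k(z)=\zeta(|z|/k)z$, where $\zeta$ is a fixed smooth function with $\chi_{[0,1]}\le\zeta\le\chi_{[0,2)}$.

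\begin{lem}\label{energy}
Let $u$ be a weak solution in $U$, $a\in\R^N$, $z=u-a$, and let $\eta\in C_c^\infty(U)$ with $0\le\eta\le1$. Then for $k\ge0$ and $l>2k$,
$$\int_{\{2k<|z|<l\}}\eta|Du|^pd\nu\le c\,l\left(|\mu|(U)+\int_{\{|z|>k\}}\F_u|D\eta|\dx\right).$$
If $u\in W^{1,p}_{0,\omega}(U)$ and $a=0$, we may take $\eta=1$.
\end{lem}
\begin{proof}
Test with $\eta\,\Theta_{k,l}(z)$ and use \eqref{struct}.
\end{proof}

The following summation argument is of Boccardo-Gallou\"et type \cite{BG}.

\begin{lem}\label{sum}
Assume \eqref{mom} and let $k,J>0$. Let $z\in W^{1,p}_\omega(U)$ be such that $(|z|-k)_+$ satisfies {\rm(S1)} or {\rm(S2)}, and suppose that
$$\int_{U\cap\{k<|z|<l\}}|Dz|^pd\nu\le Jl\qquad\text{for all }l>k.$$
Then, with $\beta=(\chi-1)/p'$, with $c$ depending also on $C$, and for all $l\ge k$,
\begin{equation}\label{tail}
\nu(U\cap\{|z|>2l\})\le c(Jl^{1-p})^\chi,\qquad\int_{U\cap\{|z|>2k\}}\F_z\dx\le cJ^{1+\frac{\chi-1}p}k^{-\beta}.
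\end{equation}
If also $\int_{U\cap\{|z|\le k\}}|Dz|^pd\nu\le Jk$, then $\|\F_z\|_{L^{s_0}(U)}\le c(J,k,C)$ for some $s_0=s_0(n,p)>1$.
\end{lem}
\begin{proof}
The first bound is \eqref{sob} for $f=\min\{(|z|-l)_+,l\}$. For $0<t<p$ and $l\ge k$, H\"older's inequality then gives
$$\int_{U\cap\{2l<|z|\le4l\}}|Dz|^td\nu\le c(Jl)^{\frac tp}(Jl^{1-p})^{\chi(1-\frac tp)}.$$
For $t=p-1$ the power of $l$ is $-\beta<0$, and summing over $l=2^ik$ gives the second bound. The power of $l$ is still negative for some $t_0=t_0(n,p)\in(p-1,p)$. Under the additional assumption, the same summation gives $\int_U|Dz|^{t_0}d\nu\le c(J,k,C)$. The last claim follows, for any fixed $1<s_0<\frac{t_0}{p-1}$, from H\"older's inequality and \eqref{mom}.
\end{proof}

We need the Gurov-Reshetnyak lemma \cite{GR} with the sharp order of the exponent \cite{B85}. We include a short proof.

\begin{lem}\label{GR}
There is $\varepsilon_n>0$ with the following property. Let $s\ge1$ and $0\le g\in L^1(Q_0)$, and suppose that $\fint_Q|g-\langle g\rangle_Q|\dx\le\frac{\varepsilon_n}s\langle g\rangle_Q$ for all dyadic subcubes $Q$ of the cube $Q_0$. Then $\langle g^s\rangle_{Q_0}^{1/s}\le c(n)\langle g\rangle_{Q_0}$.
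\end{lem}
\begin{proof}
Put $\varepsilon=\varepsilon_n/s$ and $b=1+(2^n+4)\varepsilon$, and choose $\varepsilon_n\le2^{-n}$ so that $b^s\le\sqrt2$. Let $M^d$ be the dyadic maximal operator of $Q_0$, and let $\lambda\ge\langle g\rangle_{Q_0}$.

Let $Q$ be a maximal dyadic cube with $\langle g\rangle_Q>\lambda$. The hypothesis on its parent gives $\langle g\rangle_Q\le(1+2^n\varepsilon)\lambda\le2\lambda$. Hence $M^d((g-\langle g\rangle_Q)\chi_Q)>4\varepsilon\lambda$ on $Q\cap\{M^dg>b\lambda\}$. By the weak type inequality, this set has measure at most $|Q|/2$. Therefore $|\{M^dg>b^j\langle g\rangle_{Q_0}\}|\le2^{-j}|Q_0|$ for all $j\ge0$, and the claim follows by summation.
\end{proof}

Finally, we record three known facts. First, if $h\in W^{1,p}(B_r;\R^N)$ solves $\dv\sA(Dh)=0$, then by \cite[Theorem~6.4]{DSV} there is $\alpha_0=\alpha_0(n,N,p)>0$ such that for $0<\theta\le1$,
\begin{equation}\label{decay}
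\fint_{B_{\theta r}}|V(Dh)-\langle V(Dh)\rangle_{B_{\theta r}}|^2dx\le c\,\theta^{2\alpha_0}\fint_{B_r}|V(Dh)-\langle V(Dh)\rangle_{B_r}|^2dx.
\end{equation}

Second, the sharp reverse H\"older inequality for $A_\infty$ weights \cite[Theorem~2.3]{HPR} gives, for measurable subsets $E$ of a cube $Q$,
\begin{equation}\label{Ainf}
w(E)\le2\big(|E|/|Q|\big)^\vartheta w(Q),\qquad\vartheta=\big(2^{n+1}[w]_{A_\infty}\big)^{-1}.
\end{equation}
Taking for $E$ a thin layer along $\partial Q$ shows that $w$ is doubling, with a constant depending only on $n$ and $[w]_{A_\infty}$.

Third, an open set $O\ne\R^n$ is the union of Whitney cubes $Q_j$, which have disjoint interiors and satisfy $\diam Q_j\le\dist(Q_j,\R^n\setminus O)\le4\diam Q_j$. There is a smooth partition of unity $\{\phi_j\}$ on $O$, of bounded overlap, with $\supp\phi_j\subset\frac98Q_j$ and $|D\phi_j|\le c/\diam Q_j$ \cite[Chapter~VI]{St}.

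\section{Proof of Theorem~\ref{exist}}\label{s3}

Assume that $[\log\M]_{\bmo_{R_0}}$ is small, and put $d=\diam\Omega$. In this section constants may also depend on $d/R_0$.

\medskip\noindent\textbf{Step 1: Uniform estimates.}
Let $u\in W^{1,p}_{0,\omega}(\Omega)$ be a weak solution with datum $\mu\in L^1$. By \eqref{scale} we may assume that $d=1$, $\Omega\subset B_1$, $|\mu|(\Omega)\le1$, and $\omega_{B_\rho}=1$ for $\rho=\min\{1,R_0\}$. Cover $B_4$ by balls of radius $\rho$ and compare their means along chains. Lemma~\ref{JN} then gives \eqref{mom} with $C=c$. Lemma~\ref{energy} with $k=0$, followed by Lemma~\ref{sum}, yields for $l\ge1$
\begin{equation}\label{apriori}
\int_{\{|u|<l\}}|Du|^pd\nu\le cl,\qquad\nu(\{|u|>2l\})\le cl^{-(p-1)\chi},\qquad\|\F_u\|_{L^{s_0}(\Omega)}\le c.
\end{equation}
Scaling back, we obtain
\begin{equation}\label{L1}
\int_\Omega\F_u\dx\le c\,d\,|\mu|(\Omega).
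\end{equation}
By Definition~\ref{sola}, the estimate \eqref{L1} holds for every SOLA as well.

\medskip\noindent\textbf{Step 2: Approximation and convergence.}
We keep the above normalization, now for a measure $\mu$. Let $\mu_j$ be the restrictions to $\Omega$ of the standard mollifications of $\mu$. They are bounded, converge to $\mu$, and satisfy \eqref{limsup} and $|\mu_j|(\Omega)\le1$. The direct method provides weak solutions $u_j\in W^{1,p}_{0,\omega}(\Omega)$, all of which obey \eqref{apriori}.

For each $k$, the maps $S_k(u_j)$ are bounded in $W^{1,p}_{0,\omega}(\Omega)$, hence precompact in $L^1(\Omega)$. In view of the second bound in \eqref{apriori}, a subsequence of $u_j$ converges a.e.\ to a finite map $u$, and $S_k(u_j)\rightharpoonup S_k(u)$ in $W^{1,p}_{0,\omega}(\Omega)$. In particular, $u$ is approximately differentiable a.e.

We prove that $Du_j\to Du$ in measure by a localized monotonicity argument in the spirit of \cite{DHM}. By Egorov's theorem and the Lusin approximation of Sobolev functions \cite[Section~6.6]{EG}, there are compact sets $\Gamma\subset\Omega$, with $|\Omega\setminus\Gamma|$ arbitrarily small, having the following properties. The map $u$ is bounded on $\Gamma$, the convergence $u_j\to u$ is uniform on $\Gamma$, and $u=v$ and $Du=Dv$ on $\Gamma$ for some Lipschitz map $v$.

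Take $\phi\in C_c^\infty(\Omega)$ with $\chi_\Gamma\le\phi\le1$, and test the system for $u_j$ with $\phi\,\Theta_{0,\varepsilon}(u_j-v)$. The gradient of $\Theta_{0,\varepsilon}(u_j-v)$ is $\Pi_j(Du_j-Dv)$, where $0\le\Pi_j\le I$, and $\Pi_j=I$ on $\Gamma$ for large $j$. Outside $\Gamma$ we discard the nonnegative term $\phi\,\cA(Du_j):\Pi_jDu_j$. This gives
$$\limsup_{j\to\infty}\int_\Gamma\cA(Du_j):(Du_j-Du)\dx\le c\,\varepsilon(1+\|D\phi\|_\infty)+\|Dv\|_\infty\sup_j\int_{\supp\phi\setminus\Gamma}\F_{u_j}\dx.$$
Let $\varepsilon\to0$ and then shrink $\supp\phi$ to $\Gamma$. By the last bound in \eqref{apriori}, the right-hand side tends to zero.

Moreover, $Du_j\rightharpoonup Du$ in $L^p(\Gamma,\nu)$, since $u_j=S_k(u_j)$ on $\Gamma$ for large $k$ and $j$. Consequently
$$\int_\Gamma(\cA(Du_j)-\cA(Du)):(Du_j-Du)\dx\to0.$$
By \eqref{V}, $Du_j\to Du$ in measure on $\Gamma$, and therefore on $\Omega$. The functions $\F_{u_j}$ are bounded in $L^{s_0}(\Omega)$, so Vitali's theorem gives $\int_\Omega\omega^p|Du_j-Du|^{p-1}dx\to0$. Thus $u$ is a SOLA. \qed

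\section{Reverse H\"older inequality and comparison estimates}\label{s4}

In this section the weight need only be defined on the ball under consideration.

\subsection{Reverse H\"older inequality}

\begin{prop}\label{hom}
There is $\kappa_1>0$, depending only on the data, with the following property. Let $s\ge2$ and $[\log\M]_{\bmo(B_2)}\le\delta\le\kappa_1/s$. If $v$ is a weak solution in $B_2$ with $\mu=0$, then $W=V(Dv\,\M)$ satisfies
$$\left(\fint_{B_1}|W|^sdx\right)^{\frac1s}\le c\,s\left(\fint_{B_2}|W|^2dx\right)^{\frac12}.$$
\end{prop}

\begin{proof}
\textbf{Step 1: Gehring's lemma.}
Let $B_r\subset B_2$ be any ball and fix $p_2\in(p_0,p)$. Caccioppoli's inequality, H\"older's inequality with Lemma~\ref{JN}, and the Sobolev-Poincar\'e inequality give
\begin{align*}
\fint_{B_{r/2}}|W|^2dx&\le c\fint_{B_r}\omega^p\frac{|v-\langle v\rangle_{B_r}|^p}{r^p}\dx\\
&\le c\,\omega_{B_r}^p\left(\fint_{B_r}|Dv|^{p_0}dx\right)^{\frac p{p_0}}\le c\left(\fint_{B_r}|W|^{\frac{2p_2}p}dx\right)^{\frac p{p_2}}.
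\end{align*}
By Gehring's lemma \cite[Chapter~6]{Gi}, there is $s_1>1$, depending only on the data, such that
\begin{equation}\label{gehring}
\left(\fint_{B_{r/2}}|W|^{2s_1}dx\right)^{\frac1{s_1}}\le c\fint_{B_r}|W|^2dx.
\end{equation}
For small $\delta$ it follows that $Dv\in L^p(B_{r/2})$ and $\cA(Dv)\in L^{p'}(B_{r/2})$. Hence all maps in the unweighted space $W_0^{1,p}(B_{r/2})$ are admissible test functions for $v$.

\medskip\noindent\textbf{Step 2: Freezing the weight.}
Let $\bar\M=\M_{B_r}$, and let $h\in v+W^{1,p}_0(B_{r/2})$ solve $\dv(\sA(Dh\,\bar\M)\bar\M)=0$. Put
$$P=Dv\,\bar\M,\qquad H=Dh\,\bar\M,\qquad E=\bar\M^{-1}\M,\qquad b=|E-I|+|E^{-1}-I|.$$
Then $W=V(PE)$. Testing both systems with $v-h$ gives
$$\int_{B_{r/2}}(\sA(P)-\sA(H)):(P-H)\dx=\int_{B_{r/2}}(\sA(P)-\sA(PE)E^T):(P-H)\dx.$$
Let $b_1=b(1+b)^p$. Treating $b\le\frac12$ and $b>\frac12$ separately, we find
$$|\sA(P)-\sA(PE)E^T|\le cb_1|P|^{p-1},\qquad|V(P)-W|\le cb_1|P|^{\frac p2},\qquad|P|^p\le(1+b)^p|W|^2.$$
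By \eqref{V} and Young's inequality, for every $\varepsilon>0$,
$$b_1|P|^{p-1}|P-H|\le\varepsilon|V(P)-V(H)|^2+c(\varepsilon)\big(b_1^2+b_1^{\max\{2,p'\}}\big)|P|^p.$$
The exponent $p'$ is needed only when $p<2$ and $|P-H|>|P|$. After absorbing, we apply H\"older's inequality, Lemma~\ref{JN} and \eqref{gehring}. With some $m_1=m_1(p)$, this yields
\begin{equation}\label{freeze}
\fint_{B_{r/2}}|W-V(H)|^2dx\le c\fint_{B_{r/2}}b^2(1+b)^{m_1}|W|^2dx\le c\,\delta^2\fint_{B_r}|W|^2dx.
\end{equation}

\medskip\noindent\textbf{Step 3: Relative oscillation.}
Fix a center in $B_{3/2}$, and for $r\le\frac12$ write
$$\mathsf e(r)=\left(\fint_{B_r}|W-\langle W\rangle_{B_r}|^2dx\right)^{\frac12},\qquad\mathsf m(r)=\left(\fint_{B_r}|W|^2dx\right)^{\frac12}.$$
The map $y\mapsto h(\bar\M y)$ is $p$-harmonic, and $\bar\M$ satisfies \eqref{cond}. So \eqref{decay} holds with $V(H)$ in place of $V(Dh)$. Together with \eqref{freeze}, this gives for $\theta\le\frac12$
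$$\mathsf e(\theta r)\le c\theta^{\alpha_0}\mathsf e(r)+c\theta^{-n/2}\delta\,\mathsf m(r).$$
Also $\mathsf m(\theta r)\ge|\langle W\rangle_{B_{\theta r}}|\ge\mathsf m(r)-(1+\theta^{-n/2})\mathsf e(r)$. Fixing $\theta$ in terms of the data, we arrive at
\begin{equation}\label{em}
\mathsf e(\theta r)\le\tfrac14\mathsf e(r)+c_1\delta\,\mathsf m(r),\qquad\mathsf m(\theta r)\ge\mathsf m(r)-c_1\mathsf e(r).
\end{equation}

Let $\varepsilon=\varepsilon_0/s$, where $\varepsilon_0\le1/(2c_1)$ will be chosen below, and take $\kappa_1\le\varepsilon_0/(4c_1)$. Put $L=2^n\varepsilon^{-1}\langle|W|^2\rangle_{B_2}^{1/2}$. We claim that
\begin{equation}\label{rel}
\mathsf e(r)\le\varepsilon(\mathsf m(r)+L)\qquad\text{for }r=\tfrac12\theta^i,\ i\ge0.
\end{equation}
For $i=0$ this follows from the choice of $L$. If it holds for $r$, then \eqref{em} gives
$$\mathsf m(\theta r)+L\ge\tfrac12(\mathsf m(r)+L),\qquad\mathsf e(\theta r)\le\tfrac\varepsilon2(\mathsf m(r)+L),$$
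which proves it for $\theta r$.

Now let $g=|W|+L$, and let $Q\subset B_{3/2}$ be a cube of diameter at most $\frac12$. Apply \eqref{rel} at the center of $Q$, with $\theta r<\diam Q\le r$. If $\varepsilon_0$ is small, then
$$\fint_Q|g-\langle g\rangle_Q|\dx\le c\,\mathsf e(r),\qquad\langle g\rangle_Q\ge\mathsf m(r)+L-c\,\mathsf e(r)\ge\tfrac12(\mathsf m(r)+L).$$
Thus $\fint_Q|g-\langle g\rangle_Q|\dx\le c\varepsilon_0s^{-1}\langle g\rangle_Q$. We choose $\varepsilon_0$ so that Lemma~\ref{GR} applies. Covering $B_1$ by boundedly many such cubes of diameter $\frac12$ completes the proof.
\end{proof}

\subsection{Comparison estimates}

Let $u$ be a weak solution in $B_4$, let $[\log\M]_{\bmo(B_4)}$ be small, and assume that
\begin{equation}\label{norm}
\omega_{B_4}=1,\qquad\int_{B_4}\F_u\dx\le1,\qquad|\mu|(B_4)\le\epsilon,\qquad0<\epsilon\le1.
\end{equation}
Then \eqref{mom} holds with $C=c$.

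\begin{lem}\label{height}
Under \eqref{norm} we have $\|\F_u\|_{L^{s_0}(B_3)}\le c$. Moreover, there are $a\in\R^N$ and a constant $k_1\ge1$, depending only on the data, such that $z=u-a$ satisfies, for all $k\ge k_1$,
\begin{gather}
\int_{B_2\cap\{|z|>k\}}\F_u\dx+\frac1k\int_{B_2\cap\{k<|z|\le2k\}}|Du|^pd\nu\le c(\epsilon+k^{-2}),\label{h1}\\
\int_{B_2\cap\{|z|\le k\}}|Du|^pd\nu\le c(1+\epsilon k).\label{h2}
\end{gather}
\end{lem}

\begin{proof}
Since $Du=0$ a.e.\ on $\{u=a\}$, Lemma~\ref{energy} with $k=0$ gives
\begin{equation}\label{E1}
\int_{B_3\cap\{|u-a|<l\}}|Du|^pd\nu\le cl\qquad\text{for all }a\in\R^N,\ l>0.
\end{equation}

We first choose $a$. Let $k(a)$ be the least $t\ge0$ such that $|u-a|\le t$ on at least half of $B_1$, and let $k_*=\inf_ak(a)$. Suppose that $k_*>0$, and take $a$ with $k(a)<2k_*$. Cover the ball of radius $2k_*$ about $a$ by $c(N)$ balls of radius $k_*/4$. One of their centers $a'$ satisfies
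$$|B_1\cap\{|u-a'|\le k_*/4\}|\ge\frac{|B_1|}{2c(N)}.$$
On the other hand, $|B_1\cap\{|u-a'|>k_*/2\}|>\frac12|B_1|$, because $k(a')\ge k_*$. Apply Poincar\'e's inequality in $W^{1,1}(B_1)$ to $f=\min\{|u-a'|,k_*\}$. By \eqref{mom} and \eqref{E1},
$$k_*\le c\|Df\|_{L^1(B_1)}\le c\,k_*^{1/p}.$$
As $p>1$, we get $k_*\le c$. We can therefore fix $a$, and a constant $k_0\ge1$ depending only on the data, with $k(a)\le k_0$. Now \eqref{E1} and Lemma~\ref{sum} give $\|\F_u\|_{L^{s_0}(B_3)}\le c$.

Next let $\rho_i=2+2^{-i}$ and $Y_i(k)=\int_{B_{\rho_i}\cap\{|z|>k\}}\F_u\dx\le1$. By Lemma~\ref{energy},
\begin{equation}\label{E2}
\int_{B_{\rho_{i+1}}\cap\{2k<|z|<l\}}|Du|^pd\nu\le c\,2^i(\epsilon+Y_i(k))\,l\qquad\text{for }l>2k.
\end{equation}
For $k\ge k_0$ we apply \eqref{tail} with $2k$ in place of $k$. Since $\epsilon+Y_i(k)\le2$, we obtain
$$Y_{i+1}(4k)\le c(i)\,(\epsilon+Y_i(k))\,k^{-\beta}.$$
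By induction, $Y_i(k)\le c(i)(\epsilon+k^{-i\beta})$ for $k\ge4^ik_0$. Fix $i$ with $i\beta\ge2$ and put $k_1=2\cdot4^ik_0$. This bounds the first term in \eqref{h1}. The second term is bounded by \eqref{E2} with $(k/2,3k)$ in place of $(k,l)$. Finally, \eqref{h2} follows from \eqref{E1} with $l=2k_1$, on adding the second bound in \eqref{h1} over the levels $2^jk_1<k$.
\end{proof}

\begin{prop}\label{comp}
There is $\alpha=\alpha(p)\in(0,1)$ such that, under \eqref{norm}, some weak solution $v$ in $B_2$ with zero datum satisfies
$$\int_{B_2}|Dv|^pd\nu\le c,\qquad\int_{B_2}\omega^p|Du-Dv|^{p-1}dx\le c\,\epsilon^\alpha.$$
\end{prop}

\begin{proof}
Let $z$ be as in Lemma~\ref{height}, and put
$$k=k_1\epsilon^{-1/2},\qquad\hat u=S_k(z),\qquad Z=B_2\cap\{k<|z|<2k\}.$$
We have $D\hat u=Du$ on $\{|z|\le k\}$, $D\hat u=0$ on $\{|z|\ge2k\}$, and $|D\hat u|\le c|Du|$. Hence \eqref{h1} and \eqref{h2} give
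\begin{equation}\label{hat}
\int_{B_2}|D\hat u|^pd\nu\le c,\qquad\int_Z|Du|^pd\nu\le c\,\epsilon^{\frac12},\qquad\int_{B_2}\omega^p|Du-D\hat u|^{p-1}dx\le c\,\epsilon.
\end{equation}

Let $v$ minimize $\int_{B_2}|Dv\,\M|^pdx$ over $\hat u+W^{1,p}_{0,\omega}(B_2)$. Then $\int_{B_2}|Dv|^pd\nu\le c$. Since $|\hat u|\le2k$, the map $\Theta_{0,2k}(v)$ is a competitor, and its energy is not larger than that of $v$. By uniqueness of the minimizer, $|v|\le2k$. Thus $\varphi=\hat u-v\in W^{1,p}_{0,\omega}(B_2)$ satisfies $|\varphi|\le4k$ and $\|D\varphi\|_{L^p(B_2,\nu)}\le c$.

We test the system for $u$ with $\zeta(|z|/k)\varphi$. The gradient of $\zeta(|z|/k)$ is bounded by $ck^{-1}|Du|\chi_Z$, and $|\cA(D\hat u)-\zeta(|z|/k)\cA(Du)|\le c\F_u\chi_Z$. Using also the system for $v$, H\"older's inequality and \eqref{hat}, we get
$$\int_{B_2}(\cA(D\hat u)-\cA(Dv)):D\varphi\dx\le4k\epsilon+c\int_Z|Du|^pd\nu+c\int_Z\F_u|D\varphi|\dx\le c\,\epsilon^{\frac1{2p'}}.$$
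By \eqref{V}, together with H\"older's inequality and the energy bounds when $p<2$,
$$\int_{B_2}|D\varphi|^pd\nu\le c\,\epsilon^{\frac{\min\{2,p\}}{4p'}}.$$
Since $\nu(B_2)\le c$, this and the last bound in \eqref{hat} prove the claim.
\end{proof}

The two propositions combine into estimates that involve only $\F_u$ and $\mu$.

\begin{coro}\label{interior}
There is $\kappa_2>0$, depending only on the data, with the following property. Let $s>1$ and $[\log\M]_{\bmo(B_{4r})}\le\kappa_2/s$, and let $u$ be a weak solution in $B_{4r}$. Then
\begin{equation}\label{RH}
\left(\fint_{B_r}\F_u^{s_0}dx\right)^{\frac1{s_0}}\le c\fint_{B_{4r}}\F_u\dx+c\,\frac{|\mu|(B_{4r})}{r^{n-1}}.
\end{equation}
Moreover, let $\lambda>0$ and $0<\epsilon\le1$. If $\fint_{B_{4r}}\F_u\dx\le\lambda$ and $r^{1-n}|\mu|(B_{4r})\le\epsilon\lambda$, then
\begin{equation}\label{level}
\fint_{B_r}(\F_u-T\lambda)_+\dx\le c(s)\,(T^{1-s}+\epsilon^\alpha)\lambda\qquad\text{for all }T>0.
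\end{equation}
\end{coro}

\begin{proof}
By \eqref{scale} we may assume that $r=1$, $\omega_{B_4}=1$ and $\lambda=(1+|B_4|)^{-1}$, so that \eqref{norm} holds. The estimate \eqref{RH} is the rescaled first assertion of Lemma~\ref{height}, with $\epsilon=1$.

Let $v$ be given by Proposition~\ref{comp} and let $W=V(Dv\,\M)$. Since $\F_v\le c\,\omega|W|^{2/p'}$, Lemma~\ref{JN} and Proposition~\ref{hom} yield
$$\|\F_v\|_{L^s(B_1)}\le c\|\omega\|_{L^{2s}(B_1)}\|W\|_{L^{4s}(B_1)}^{2/p'}\le c(s).$$
Now \eqref{level} follows by integrating
$$(\F_u-T\lambda)_+\le(c\F_v)^s(T\lambda)^{1-s}+c\,\omega^p|Du-Dv|^{p-1}.\qedhere$$
\end{proof}

\section{Reflection across the boundary}\label{s5}

Throughout this section, $[\log\M]_{\bmo_{R_0}}\le\delta$, the domain $\Omega$ is $(\delta,R_0)$-Reifenberg flat, and $\delta$ is small. By \eqref{reif}, $\partial\Omega$ has no point of density one, so $|\partial\Omega|=0$. We write $d(x)=\dist(x,\partial\Omega)$.

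\subsection{Construction of the reflection}

A \emph{boundary ball} is a ball $B=B_r(z)$ with $z\in\partial\Omega$ and $r\le R_0$. To such a ball we attach the oblique reflection
$$L_B=I-2\,\frac{\M_B^2\nn_B\otimes\nn_B}{|\M_B\nn_B|^2},\qquad R_B(x)=z+L_B(x-z).$$
We have $L_B=\M_BO\M_B^{-1}$, where $O$ is the orthogonal reflection along $\M_B\nn_B$. Hence, for row vectors $\xi$ and column vectors $x$,
\begin{equation}\label{LB}
|\xi L_B\M_B|=|\xi\M_B|,\quad\Lambda^{-1}|x|\le|L_Bx|\le\Lambda|x|,\quad|\det L_B|=1,\quad L_Bx\cdot\nn_B=-x\cdot\nn_B.
\end{equation}
Points $y\in B\cap\partial\Omega$ satisfy $|(y-z)\cdot\nn_B|\le\delta r$, and therefore
\begin{equation}\label{fix}
|R_B(y)-y|\le2\Lambda\delta r\qquad\text{on }B\cap\partial\Omega.
\end{equation}

\begin{lem}\label{compat}
If $B'=B_{r'}(z')\subset B=B_r(z)$ are boundary balls, then
$$r'|L_{B'}-L_B|+\sup_{B'}|R_{B'}-R_B|\le c\,\delta r.$$
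\end{lem}
\begin{proof}
Suppose that $e=\nn_B-\nn_{B'}\ne0$, and put $y=z'+\frac{r'e}{2|e|}$. Then
$$(y-z')\cdot\nn_B=\tfrac14r'|e|=-(y-z')\cdot\nn_{B'}.$$
If $r'|e|>8\delta r$, then \eqref{reif} for $B$ gives $y\in\Omega$, while \eqref{reif} for $B'$ gives $y\notin\Omega$. So $|e|\le8\delta r/r'$. The usual comparison of BMO means gives
$$|\log\M_{B'}-\log\M_B|\le c\delta\big(1+\log\tfrac r{r'}\big)\le c\delta\tfrac r{r'}.$$
The matrix $L_B$ is a smooth function of $(\nn_B,\log\M_B)$, unchanged when a multiple of $I$ is added to $\log\M_B$. Modulo such multiples, \eqref{cond} confines $\log\M_B$ to a compact set. The function is therefore Lipschitz, and $|L_{B'}-L_B|\le c\delta r/r'$. The bound for $R_{B'}-R_B$ follows from this and from \eqref{fix} at $y=z'$.
\end{proof}

Let $Q_j$ and $\phi_j$ be the Whitney cubes and the partition of unity of $\R^n\setminus\partial\Omega$. Put $\ell_j=\diam Q_j$, choose $z_j\in\partial\Omega$ nearest to $Q_j$, and let $B_j=B_{10\ell_j}(z_j)$. Then $\supp\phi_j\subset B_j$, and $\frac12\ell_j\le d(x)\le6\ell_j$ on $\supp\phi_j$. On the set $\{d(x)<R_0/20\}$ we define
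$$\Psi=\sum_j\phi_jR_{B_j}\quad\text{off }\partial\Omega,\qquad\Psi(x)=x\quad\text{on }\partial\Omega.$$
Fix $x_0\in\partial\Omega$ and put $B^*=B_{R_1}(x_0)$, where $R_1=R_0/c_*$. All the balls used below lie within distance $c(n,\Lambda)R_1$ of $x_0$. We take $c_*=c_*(n,\Lambda)$ so large that their radii are at most $R_0/50$.

\begin{lem}\label{psi}
The map $\Psi$ has the following properties.
\begin{enumerate}[(a)]
\item If $x'\in Q_j\cap2B^*$ and $|x-x'|<d(x')/2$, then $|D\Psi(x)-L_{B_j}|\le c\delta$.
\item $(2\Lambda)^{-1}|x-y|\le|\Psi(x)-\Psi(y)|\le2\Lambda|x-y|$ for all $x,y\in2B^*$.
\item $\Psi$ maps $B^*\cap\Omega$ into $\R^n\setminus\overline\Omega$, and $B^*\setminus\overline\Omega$ into $\Omega$.
\item $B_{R_1/(2\Lambda)}(x_0)\subset\Psi(B^*)$.
\end{enumerate}
\end{lem}
\begin{proof}
We first show that, for every boundary ball $B$ of radius $r\le R_0/50$,
\begin{equation}\label{close}
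|\Psi-R_B|\le c\delta r\qquad\text{on }B.
\end{equation}
On $\partial\Omega$ this is \eqref{fix}. If $x\in B\cap\supp\phi_j$, then $\ell_j\le2r$ and $B_j\subset50B$. Lemma~\ref{compat}, applied to $B_j\subset50B$ and to $B\subset50B$, gives $|R_{B_j}(x)-R_B(x)|\le c\delta r$. This proves \eqref{close}.

(a) If $x\in\supp\phi_i$, then $\ell_i\approx\ell_j$, and $B_i$ lies in a fixed dilate $\hat B$ of $B_j$. Since $\sum_iD\phi_i=0$,
$$D\Psi(x)-L_{\hat B}=\sum_i\phi_i(x)(L_{B_i}-L_{\hat B})+\sum_i(R_{B_i}(x)-R_{\hat B}(x))\otimes D\phi_i(x).$$
By Lemma~\ref{compat}, this expression and $L_{\hat B}-L_{B_j}$ are both bounded by $c\delta$.

(b) It suffices to find a boundary ball $B$ with $|\Psi(x)-\Psi(y)-L_B(x-y)|\le c\delta|x-y|$. If $|x-y|<d(x)/2$, integrate (a) along the segment from $x$ to $y$. Otherwise, let $z\in\partial\Omega$ be nearest to $x$, and use \eqref{close} for $B=B_{4|x-y|}(z)$, which contains both points.

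(c) Let $x\in B^*\cap\Omega$, let $z\in\partial\Omega$ be nearest to $x$, and put $B=B_{4\Lambda d(x)}(z)$. Since $B_{d(x)}(x)\subset B\cap\Omega$, the condition \eqref{reif} gives $(x-z)\cdot\nn_B\ge(1-4\Lambda\delta)d(x)$. By \eqref{LB} and \eqref{close}, we have $\Psi(x)\in B$ and $(\Psi(x)-z)\cdot\nn_B\le-d(x)/2$. Hence $\Psi(x)\notin\overline\Omega$. If $x\notin\overline\Omega$, then $B_{d(x)}(x)\subset B\setminus\Omega$, and the same argument applies with the signs reversed.

(d) By (b) and invariance of domain, $\Psi(B^*)$ is an open set containing $x_0$, and its boundary is contained in $\Psi(\partial B^*)$. By (b) again, $\Psi(\partial B^*)$ does not meet $B_{R_1/(2\Lambda)}(x_0)$. The claim follows by connectedness.
\end{proof}

\subsection{The reflected problem}

For invertible $n\times n$ matrices $X,Y$ define the pseudometric
$$\varrho(X,Y)=\sup_{\xi\in\R^{1\times n}\setminus\{0\}}\left|\log\frac{|\xi X|}{|\xi Y|}\right|.$$
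It satisfies $\varrho(LX,LY)=\varrho(X,Y)$ for invertible $L$, and $\varrho(X,(XX^T)^{1/2})=0$. If $X,Y$ are positive definite, then
\begin{equation}\label{rho}
|\log X-\log Y|\le\varrho(X,Y),\qquad\varrho(X,Y)\le\Lambda|\log X-\log Y|,
\end{equation}
where the second inequality requires that $X$ and $Y$ satisfy \eqref{cond}.

Indeed, the first inequality follows from $e^{-2\varrho}Y^2\le X^2\le e^{2\varrho}Y^2$ and the operator monotonicity of the logarithm. For the second, the matrices $X_t=\exp((1-t)\log X+t\log Y)$ satisfy \eqref{cond}, and Duhamel's formula gives $|\frac d{dt}X_t|\le|\log X-\log Y|\,|X_t|$. Thus $|\frac d{dt}\log|\xi X_t||\le\Lambda|\log X-\log Y|$. In particular, for balls $B$ of radius at most $R_0$,
\begin{equation}\label{rhoM}
\fint_B\varrho(\M,\M_B)\dx\le\Lambda\delta.
\end{equation}

\begin{prop}\label{reflect}
Let $B_0=B_r(x_0)$ with $r\le R_1/(2\Lambda)$, and let $u\in W^{1,p}_{0,\omega}(\Omega)$ be a weak solution with datum $\mu\in L^1$. Then $(\M,u,\mu)$ can be extended from $B_0\cap\Omega$ to a triple $(\tilde\M,\tilde u,\tilde\mu)$ on $B_0$ with the following properties. The weight $\tilde\M$ satisfies \eqref{cond} with $4\Lambda^3$ in place of $\Lambda$, the map $\tilde u$ is a weak solution in $B_0$ for $\tilde\M$ and $\tilde\mu$, and
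$$[\log\tilde\M]_{\bmo(B_0)}\le c\delta,\qquad\int_{B_0}|\tilde\M|^p|D\tilde u|^{p-1}dy\le c\int_{2\Lambda B_0\cap\Omega}\F_u\dx,\qquad|\tilde\mu|(B_0)\le2|\mu|(2\Lambda B_0).$$
\end{prop}

\begin{proof}
\textbf{Step 1: The system.}
By Lemma~\ref{psi}, the inverse $\Phi=\Psi^{-1}:B_0\to2\Lambda B_0\subset B^*$ is bi-Lipschitz onto its image. It fixes the points of $\partial\Omega$ and exchanges the two sides of $\partial\Omega$. For $y\in B_0\setminus\overline\Omega$ put $x=\Phi(y)\in\Omega$ and $J=|\det D\Psi(x)|$, and define
$$X(y)=J^{-1/p}D\Psi(x)\M(x),\qquad\tilde\M(y)=(XX^T)^{1/2},\qquad\tilde u(y)=-u(x),\qquad\tilde\mu(y)=-J^{-1}\mu(x).$$
The bound on the condition number follows from Lemma~\ref{psi}(b), and the two integral bounds follow by a change of variables.

If $u_0\in W^{1,1}(\R^n)$ is the zero extension of $u$, then $\tilde u=u_0-u_0\circ\Phi$. Hence $\tilde u\in W^{1,1}(B_0)$. Since $|\tilde\M(y)|\approx\omega(x)$, it also belongs to the weighted Sobolev space of $\tilde\M$.

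Let $\varphi\in C_c^\infty(B_0;\R^N)$, and extend $\varphi\circ\Psi$ by zero outside $B^*$. For $y\in B_0\setminus\overline\Omega$,
$$D\tilde u(y)X(y)=-J^{-1/p}Du(x)\M(x),\qquad D\varphi(y)X(y)=J^{-1/p}D(\varphi\circ\Psi)(x)\M(x).$$
Since $\tilde\M^2=XX^T$ and $dy=J\dx$, we obtain
\begin{align*}
\int_{B_0}|D\tilde u\,\tilde\M|^{p-2}D\tilde u\,\tilde\M^2:D\varphi\,dy&=\int_\Omega\cA(Du):D(\varphi-\varphi\circ\Psi)\dx\\
&=\int_\Omega\mu\cdot(\varphi-\varphi\circ\Psi)\dx=\int_{B_0}\tilde\mu\cdot\varphi\,dy.
\end{align*}
The test function $\varphi-\varphi\circ\Psi$ is admissible because it is Lipschitz and vanishes on $\partial\Omega$.

\medskip\noindent\textbf{Step 2: The oscillation of $\log\tilde\M$.}
By \eqref{rho}, it suffices to find, for each ball $B=B_\rho(y_0)\subset B_0$, a constant invertible matrix $Y$ such that
\begin{equation}\label{goal}
\fint_B\varrho(\tilde\M,Y)\,dy\le c\delta.
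\end{equation}
If $x'$, $x$ and $j$ are as in Lemma~\ref{psi}(a) and $x\in\Phi(B_0\setminus\overline\Omega)$, then $|J-1|\le c\delta$. By \eqref{cond} and \eqref{LB}, it follows that
\begin{equation}\label{pt}
\varrho\big(\tilde\M(\Psi(x)),L_{B_j}\M(x)\big)\le c\delta.
\end{equation}

\emph{Case 1: $d(y_0)>8\Lambda^2\rho$.} If $y_0\in\Omega$, take $Y=\M_B$. Otherwise let $x'=\Phi(y_0)\in Q_j$. Since $\Psi$ is $2\Lambda$-Lipschitz and fixes $\partial\Omega$, we have $d(y_0)\le2\Lambda d(x')$. Hence
$$\Phi(B)\subset B':=B_{2\Lambda\rho}(x')\subset B_{d(x')/2}(x').$$
Take $Y=L_{B_j}\M_{B'}$. By \eqref{pt} and the invariance of $\varrho$,
$$\varrho(\tilde\M(\Psi(x)),Y)\le c\delta+\varrho(\M(x),\M_{B'})\qquad\text{for }x\in\Phi(B).$$
Now \eqref{goal} follows from \eqref{rhoM}.

\emph{Case 2: $d(y_0)\le8\Lambda^2\rho$.} There is a boundary ball $B''$ of radius $c\rho$ containing $B$ and $\Phi(B)$. Take $Y=\M_{B''}$. The part of \eqref{goal} coming from $B\cap\Omega$ is controlled by \eqref{rhoM}.

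For the exterior part we use the first identity in \eqref{LB}, which says that $\varrho(L_{B_j}\M_{B_j},\M_{B_j})=0$. It implies $\varrho(L_{B_j}\M(x),\M(x))\le2\varrho(\M(x),\M_{B_j})$. So for $x\in Q_j\cap\Phi(B\setminus\overline\Omega)$, the estimate \eqref{pt} with $x'=x$ gives
$$\varrho(\tilde\M(\Psi(x)),Y)\le c\delta+2\varrho(\M(x),\M_{B_j})+\varrho(\M(x),\M_{B''}).$$
The cubes $Q_j$ that meet $B''$ lie in a fixed dilate of $B''$. Summing over these cubes and using \eqref{rhoM},
$$\sum_j\int_{Q_j}\varrho(\M,\M_{B_j})\dx\le c\delta\sum_j|Q_j|\le c\delta\rho^n.$$
A change of variables now gives \eqref{goal}.
\end{proof}

\section{Proof of Theorems~\ref{local} and~\ref{global}}\label{s6}

\subsection{Covering argument}

We use a good-$\lambda$ argument in the tradition of \cite{CP,M10,P14}. It is formulated so as to display the dependence on $[w]_{A_\infty}$.

\begin{lem}\label{good}
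Let $K,C_0\ge1$, $s>1$ and $0<\alpha\le1$. Let $U$ be a bounded open set such that $U\cap B_r(x)$ contains a ball of radius $r/C_0$ whenever $x\in U$ and $r\le\diam U$. Let $0\le f\in L^1(\R^n)$ vanish outside $U$, and let $g$ be measurable with $\langle f\rangle_U\le C_0g$ on $U$. Assume that, for all $x\in U$, $r,\lambda>0$, $T\ge1$ and $0<\epsilon\le1$,
\begin{equation}\label{H}
\fint_{B_{Kr}(x)}f\,dy\le\lambda,\quad g(x)\le\epsilon\lambda\quad\Longrightarrow\quad\fint_{B_r(x)}(f-T\lambda)_+dy\le C_0(T^{1-s}+\epsilon^\alpha)\lambda.
\end{equation}
If $w\in A_\infty$, $t>0$, $0<\tau\le\infty$ and $s\ge2^{n+2}t[w]_{A_\infty}$, then
$$\|f\|_{L^{t,\tau}(U;w)}\le c\|g\|_{L^{t,\tau}(U;w)},\qquad c=c(n,C_0,s,\alpha,t,\tau,[w]_{A_\infty}).$$
\end{lem}

\begin{proof}
Let $\cM$ be the uncentered maximal operator over balls, and put $O_\lambda=\{\cM f>\lambda\}$. Let $T$ be large and let $\epsilon$ be small with $\epsilon^\alpha\le T^{-s}$. Constants in this proof are independent of $T$, $\epsilon$ and $\lambda$. Consider
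$$E=U\cap O_{T\lambda}\cap\{g\le\epsilon\lambda\}.$$
If $E\ne\emptyset$, then $|O_\lambda|\le c\lambda^{-1}\|f\|_{L^1}\le c\,\epsilon|U|$. For small $\epsilon$, all Whitney cubes of $O_\lambda$ therefore have diameter at most $\diam U$.

Let $Q$ be one of these cubes, with diameter $\ell$, and suppose that $x\in Q\cap E$. Some point within distance $4\ell$ of $Q$ lies outside $O_\lambda$. Hence $\langle f\rangle_B\le c_n\lambda$ for every ball $B$ of radius at least $\ell/2$ that meets $Q$. Smaller balls meeting $Q$ lie in $B_{2\ell}(x)$. So for $T\ge2c_n$,
$$Q\cap E\subset\big\{\cM\big((f-T\lambda/2)_+\chi_{B_{2\ell}(x)}\big)>T\lambda/2\big\}.$$
Apply the weak type inequality, and then \eqref{H} with $r=2\ell$ and with $c_n\lambda$, $T/(2c_n)$ in place of $\lambda$, $T$. This gives $|Q\cap E|\le cT^{-s}|Q|$. Since $s\vartheta\ge2t$, it follows from \eqref{Ainf} that
$$w(Q\cap E)\le cT^{-2t}w(Q).$$

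The set $U\cap B_{\ell/2}(x)\subset U\cap O_\lambda$ contains a ball $B_Q$ of radius $\ell/(2C_0)$, and $w(Q)\le cw(B_Q)$ by doubling. The balls $B_Q$ have bounded overlap, because their points are at distance comparable to $\ell$ from $\partial O_\lambda$. Summing over $Q$, we obtain
$$w(U\cap O_{T\lambda})\le cT^{-2t}w(U\cap O_\lambda)+w(U\cap\{g>\epsilon\lambda\})\qquad\text{for all }\lambda>0.$$
In terms of $G(\lambda)=\lambda\,w(U\cap O_\lambda)^{1/t}$, this implies
$$G(T\lambda)\le cT^{-1}G(\lambda)+cT\lambda\,w(U\cap\{g>\epsilon\lambda\})^{1/t}.$$
Take the quasi-norm in $L^\tau((0,\lambda_1),d\lambda/\lambda)$. It is finite for $G$, since $G(\lambda)\le\lambda w(U)^{1/t}$. Fix $T$ so large that the first term on the right can be absorbed, then fix $\epsilon$, and let $\lambda_1\to\infty$. As $f\le\cM f$ a.e., the lemma follows.
\end{proof}

\subsection{Estimates on super-level sets}

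Let $u$ be a SOLA, and let $F$ be $\F_u$ extended by zero. Put
$$t=\frac q{p-1},\qquad s=2+2^{n+2}t[w]_{A_\infty}.$$
Under \eqref{small} we have $\delta s\le c\kappa$. We choose $\kappa$, depending only on the data, so that $\delta$ is small and Corollary~\ref{interior} applies with this $s$, both to $\M$ and to the weight $\tilde\M$ of Proposition~\ref{reflect}.

\begin{lem}\label{balls}
Let $x\in\Omega$, $\lambda,T>0$ and $0<\epsilon\le1$. Suppose that $\fint_{B_{Kr}(x)}F\,dy\le\lambda$ and $\cM_1(\mu)(x)\le\epsilon\lambda$. Then
\begin{equation}\label{lev2}
\fint_{B_r(x)}(F-T\lambda)_+dy\le c(s)(T^{1-s}+\epsilon^\alpha)\lambda
\end{equation}
in each of the following cases:
\begin{enumerate}[(i)]
\item $K=4$, $B_{4r}(x)\Subset\Omega$ and $4r\le R_0$;
\item $\Omega$ is $(\delta,R_0)$-Reifenberg flat, $K=44\Lambda c_*$ and $r\le R_0/K$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $u_j$ and $\mu_j$ be as in Definition~\ref{sola}, and extend $\F_{u_j}$ by zero. Then $\F_{u_j}\to F$ in $L^1$. Together with \eqref{limsup}, this gives for large $j$
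$$\fint_{B_{Kr}(x)}\F_{u_j}dy\le2\lambda,\qquad r^{1-n}|\mu_j|(B_{Kr}(x))\le c\,\epsilon\lambda.$$
If $B_{4r}(x)\Subset\Omega$, apply \eqref{level} to $u_j$, with $c\lambda$ and $T/c$ in place of $\lambda$ and $T$.

Otherwise we are in case (ii), and there is $x_0\in\partial\Omega$ with $|x-x_0|\le4r$. Proposition~\ref{reflect} applies in $B_0=B_{20r}(x_0)$, and $2\Lambda B_0\subset B_{Kr}(x)$. We then apply \eqref{level} in the same way to the extension $\tilde u_j$ on $B_{5r}(x_0)\supset B_r(x)$.

In both situations \eqref{lev2} holds with $\F_{u_j}$ in place of $F$, and we let $j\to\infty$.
\end{proof}

\subsection{Proof of the estimate \eqref{globest}}

We may assume that $R_0\le d=\diam\Omega$. We apply Lemma~\ref{good} with $U=\Omega$, $f=F$, $g=\cM_1(\mu)$ and $K$ as in Lemma~\ref{balls}(ii). Constants may now depend on $d/R_0$.

By \eqref{reif}, $\Omega\cap B_r(x)$ contains a ball of radius $\frac18\min\{r,R_0\}$ for every $x\in\Omega$. By \eqref{L1},
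$$\int_\Omega F\,dy\le c\,d\,|\mu|(\Omega)\le c\,d^ng(x)\qquad\text{for all }x\in\Omega.$$
This gives $\langle f\rangle_U\le cg$. It also gives \eqref{H} for $r>R_0/K$, since then $\langle f\rangle_{B_r(x)}\le cg(x)\le c\,\epsilon\lambda$. For $r\le R_0/K$, the implication \eqref{H} is Lemma~\ref{balls}(ii).

Thus $F$ is bounded by $\cM_1(\mu)$ in $L^{t,\tau/(p-1)}(\Omega;w)$. Since $\omega^{p'}|Du|=F^{1/(p-1)}$, this is \eqref{globest}. \qed

\subsection{Proof of the estimate \eqref{locest}}

We apply Lemma~\ref{good} with $K=4$ and
$$U=B_{3R/2},\qquad\eta(x)=R^{-n}\dist(x,\R^n\setminus U)^n,\qquad f=\eta F,\qquad g=\cM_1(\mu)+\langle F\rangle_U.$$
Only \eqref{H} needs to be checked. Let $x\in U$ and $\rho=\dist(x,\partial U)$.

If $r\ge\rho/8$, then $\eta\le(9r/R)^n$ on $B_r(x)$, and so $\langle f\rangle_{B_r(x)}\le c\langle F\rangle_U\le c\,\epsilon\lambda$.

If $r<\rho/8$, then $2^{-n}\eta(x)\le\eta\le2^n\eta(x)$ on $B_{4r}(x)$. Hence Lemma~\ref{balls}(i) applies with $\lambda'=2^n\lambda/\eta(x)\ge\lambda$. Since
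$$(f-T\lambda)_+\le2^n\eta(x)(F-4^{-n}T\lambda')_+\qquad\text{on }B_r(x),$$
the implication \eqref{H} follows.

As $\eta\ge2^{-n}$ on $B_R$, Lemma~\ref{good} with $\tau=t$ gives
\begin{equation}\label{almost}
\int_{B_R}F^tw\dx\le c\int_{B_{2R}}\cM_1(\mu)^tw\dx+c\,w(B_{2R})\langle F\rangle_{B_{3R/2}}^t.
\end{equation}

It remains to lower the exponent in the last term. By Fatou's lemma and \eqref{limsup}, the inequality \eqref{RH} holds for $F$ on balls $B_{4r}\Subset B_{2R}$, with $|\mu|(\overline{B_{4r}})$ on the right. In particular, $F\in L^{s_0}(B_{7R/4})$. For $\frac32R\le\rho<\rho'\le\frac74R$, cover $B_\rho$ by balls of radius $(\rho'-\rho)/5$ whose fourfold dilates lie in $B_{\rho'}$ and have bounded overlap. This yields
$$\langle F^{s_0}\rangle_{B_\rho}^{1/s_0}\le c\left(\frac R{\rho'-\rho}\right)^n\left(\langle F\rangle_{B_{\rho'}}+\frac{|\mu|(B_{2R})}{R^{n-1}}\right).$$
Let $\sigma'=\min\{\frac12,\frac\sigma{p-1}\}$. Interpolate $L^1$ between $L^{\sigma'}$ and $L^{s_0}$, and use Young's inequality. The standard iteration lemma \cite[Lemma~6.1]{Gi} then gives
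$$\langle F\rangle_{B_{3R/2}}\le c\langle F^{\sigma'}\rangle_{B_{2R}}^{1/\sigma'}+c\,\frac{|\mu|(B_{2R})}{R^{n-1}}\le c\big\langle F^{\frac\sigma{p-1}}\big\rangle_{B_{2R}}^{\frac{p-1}\sigma}+c\inf_{B_{2R}}\cM_1(\mu).$$
Inserting this in \eqref{almost} and using the doubling property of $w$, we obtain \eqref{locest}. \qed

\section{Proof of Theorem~\ref{sharp}}\label{s7}

It is enough to consider $N=1$, since the other components can be set equal to zero. As in the Meyers type examples for the linear equation (see \cite[Section~4]{BDGP}), we use a radial stretching. Let
$$\varepsilon=\frac{n(p-1)}{(n-1)qa},\qquad\Phi(x)=|x|^{-\varepsilon}x.$$
For large $c_0$, the number $\varepsilon\le1/n$ is as small as we wish. With $\hat x=x/|x|$, we have
$$D\Phi=|x|^{-\varepsilon}(I-\varepsilon\,\hat x\otimes\hat x),\qquad J:=\det D\Phi=(1-\varepsilon)|x|^{-n\varepsilon}.$$
Put $\M=J^{1/p}(D\Phi)^{-1}$. This weight satisfies \eqref{cond} with $\Lambda=2$, and $\log\M$ differs from $\varepsilon(1-\frac np)\log|x|\,I$ by a function bounded by $c\varepsilon$. Hence its BMO seminorm on $\R^n$ is at most $c(n,p)\varepsilon$.

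Fix $y_0$ with $|y_0|=\frac12$. The function
$$h(y)=\frac{n^{-1/(p-1)}}{p'}\big(1-|y-y_0|^{p'}\big)$$
solves $-\dv\sA(Dh)=1$ and vanishes on $\partial B_1(y_0)$. The domain $\Omega=\Phi^{-1}(B_1(y_0))$ is smooth and contains the origin. Put $u=h\circ\Phi$ and $\mu=J\chi_\Omega$.

Then $Du\,\M=J^{1/p}(Dh)\circ\Phi$, so $u\in W^{1,p}_{0,\omega}(\Omega)$. For $\varphi\in C_c^\infty(\Omega)$, the function $\varphi\circ\Phi^{-1}$ is Lipschitz, and a change of variables gives
$$\int_\Omega\cA(Du)\cdot D\varphi\dx=\int_{B_1(y_0)}\sA(Dh)\cdot D(\varphi\circ\Phi^{-1})\,dy=\int_\Omega\mu\varphi\dx.$$
Thus $u$ is a weak solution, and hence a SOLA with the constant approximating sequence. Since $n\varepsilon\le1$, the function $\cM_1(\mu)$ is bounded.

Because $Dh(0)\ne0$, near the origin we have
$$\omega\approx|x|^{\varepsilon(1-\frac np)},\qquad|Du|\approx|x|^{-\varepsilon},\qquad\F_u\approx|x|^{-(n-1)\varepsilon}.$$
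Finally, take $w=|x|^{\frac na-n}$. Its mean over any cube is at most $c(n)a$ times its infimum there, so $[w]_{A_\infty}\le c(n)a$. By the choice of $\varepsilon$,
$$(\omega^{p'}|Du|)^qw=\F_u^{\frac q{p-1}}w\approx|x|^{-n}$$
near the origin, and this function is not integrable. \qed

\end{document}
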